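# A maximum principle for preferential attachment with delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee, Bhamidi, Dey and Sakanaveeti proved that mesoscopic delays do not change the local limit of a preferential attachment tree. We give a short, self-contained proof. The main difficulty is the convergence of the normalising constant, which we obtain from a maximum principle for the degree counts. The only probabilistic limit theorem used is the strong law for martingales with bounded increments. The proof gives almost sure convergence. It also removes the assumption on the delay distribution, and the Lipschitz or monotonicity assumption on the attachment function.

## 1. Introduction

### The model

Fix $f:\{1,2,\dots\}\to(0,\infty)$. We grow trees $T_n$ on $\{1,\dots,n\}$, rooted at $1$. Let $d_n(v)$ be the degree of $v$ in $T_n$, with the conventions $d_1(1)=1$, $d_n(v)=0$ for $v>n$, and $f(0)=0$. Put
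$$\psi_n=\frac1n\sum_{v\le n}f(d_n(v)),\qquad \mathcal F_n=\sigma(T_1,\dots,T_n).$$
Vertex $n+1$ sees the tree at a random time $m_n\in\{1,\dots,n\}$. Given $\mathcal F_n$ and $m_n=m$, it becomes a child of $v$ with probability $f(d_m(v))/(m\psi_m)$.

The *mesoscopic model* of [2] is the case
$$m_n=\max\{1,\lfloor n-n^\beta\xi_{n+1}\rfloor\},\qquad 0\le\beta<1,$$
where $\xi_{n+1}$ is independent of the past and has a fixed law $\mu$ on $[0,\infty)$.

### The limit

For $b>0$ define
$$a_k(b)=\prod_{i=1}^k\frac{f(i)}{b+f(i)},\qquad \rho(b)=\sum_{k\ge1}a_k(b).$$
The *Malthusian parameter* is the solution $\lambda$ of $\rho(\lambda)=1$.

Consider the branching process, started from one individual, in which an individual with $j$ children gives birth at rate $f(j+1)$. Let $\pi$ be the law of its family tree at an independent exponential time $\tau$ of rate $\lambda$. Finite rooted trees are taken up to isomorphism, and $\bullet$ is the one-vertex tree.

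The *fringe* of a vertex is the rooted tree formed by it and its descendants. Its *$r$-fringe* is the sequence $(t_0,\dots,t_r)$, where $t_j$ is the fringe of its $j$-th ancestor. Vertices of depth less than $r$ receive a dummy value. Let $Q(s,t)$ be the number of children of the root of $s$ whose fringe is $t$, and set
$$\pi_r(t_0,\dots,t_r)=\pi(t_r)\prod_{j=1}^rQ(t_j,t_{j-1}).$$

These are the laws that define the *sin-tree with fringe distribution $\pi$* ([1], [2, §3]). *Extended fringe convergence* to this tree means that, for each $r$, the empirical law of the $r$-fringes of $T_n$ converges to $\pi_r$. (In [2] the same data are also encoded by deleting the branch $t_{j-1}$ from each $t_j$.)

### Previous results

Without delay, Rudas, Tóth and Valkó [8] identified the limit by embedding $T_n$ in the branching process. Delay destroys this embedding. The result for the delayed model is the following.

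**Theorem A** ([2, Theorem 2.7]). *In the mesoscopic model, assume that*

1. *$\inf_{k\ge1}f(k)>0$, and $1<\rho(b)<\infty$ for some $b>0$;*
2. *either $f(k)=k+\alpha$, or $f(k)/k\to0$ and $f$ is Lipschitz or nondecreasing;*
3. *$\mathbb E\big[n^\beta\xi_{n+1}\mathbf 1\{n-n^\beta\xi_{n+1}\ge1\}/m_n\big]\to0$.*

*Then $T_n$ converges in probability, in the extended fringe sense, to the sin-tree with fringe distribution $\pi$.*

The only proof I know of is the one in [2]. It treats affine and sublinear $f$ separately. For sublinear $f$ it takes a fluid limit and invokes a uniqueness theorem for an infinite, singular, nonlinear system of differential equations. That theorem is due to Choi, Sethuraman and Venkataramani [4], and rests on Perron–Frobenius theory for quasi-compact semigroups. The proof then uses the formula of [8] for $\pi$ as a sum over birth orders, and Aldous's theory of extremal fringe distributions [1].

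Recent work of Ben-Hamou, Broutin and Cazaux [3], on two-type models without delay, gives another approach to the degree law. It uses asymptotic pseudotrajectories and a coupling of nonlinear Markov processes. In the one-type case it treats $f(k)=k^\gamma$ under an extra condition on $\gamma$.

### What is new

**Theorem 1.** *Assume that*

* **(F)** *$f_*:=\inf_{k\ge1}f(k)>0$, the Malthusian parameter $\lambda$ exists, and $\limsup_k f(k)/k\le\lambda$;*
* **(D)** *$\delta_n:=\mathbb E[\,1-m_n/n\mid\mathcal F_n]\to0$ almost surely.*

*Then, almost surely, $\psi_n\to\lambda$, and for every $r\ge0$ the empirical law of the $r$-fringes of $T_n$ converges to $\pi_r$ in total variation.*

**Theorem 1 implies Theorem A.** By assumption 1 and dominated convergence, $\rho$ decreases continuously to $0$ on $[b,\infty)$, so $\lambda$ exists. By assumption 2, $f(k)/k$ has a limit. If that limit exceeded $\lambda$, then $a_k(\lambda)/a_{k-1}(\lambda)\ge k/(k+1)$ for large $k$, which would give $\rho(\lambda)=\infty$. So (F) holds. Finally, for *every* delay law $\mu$,
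$$\delta_n\le\int\min\{1,\;n^{\beta-1}\xi+1/n\}\,\mu(d\xi)\to0 .$$
So (D) holds. ∎

Thus assumption 3 is unnecessary, and assumption 2 can be replaced by the existence of $\lim f(k)/k$. The delays may also depend on the history of the tree.

The main contribution is the proof, which uses no result from the works above. Its new step is identity (6) below. This identity turns an upper bound on the sum $\psi_n$ into an upper bound on the contribution of each degree. Along times at which $\psi_n$ approaches its limit superior, these bounds must all be tight, and that is the Malthusian equation.

Several other ingredients have precedents.

* Lemma 4 is the usual last-exit argument of stochastic approximation; compare [7, Lemma 2.6] and [5, Lemma 3.1].
* Dereich and Ortgiese [5], for a fitness model, derive lower bounds on counts from an upper bound on the normalisation and compare them with the number of edges.
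* The quantity $w_k$ below measures the defect in a known identity for the limiting degree law, which underlies the estimator of [6].
* The induction on fringe size in §4 is as in [2], and the final counting identity is from [1].

## 2. Removing the delay and the randomness

By (F), $f(k)\le Ck$ for some $C$, so $f_*\le\psi_n\le2C$. Define
$$\theta_n=\mathbb E[\,1/\psi_{m_n}\mid\mathcal F_n].$$
This is a weighted average of $1/\psi_1,\dots,1/\psi_n$. By Markov's inequality, the indices $m\le n/2$ have total weight at most $2\delta_n$. Hence, almost surely,
$$\liminf\psi_n\le\liminf 1/\theta_n\le\limsup1/\theta_n\le\limsup\psi_n. \tag{1}$$

Let $P_n(v)$ be the conditional probability, given $\mathcal F_n$, that $n+1$ attaches to $v$.

**Lemma 2.** *Let $K\ge1$ and $F=\max_{k\le K}f(k)$. Then*
$$\sum_{v:\,d_n(v)\le K}\Big|P_n(v)-\theta_n\frac{f(d_n(v))}n\Big|\le\frac{3F}{f_*}\,\delta_n .$$

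*Proof.* Fix $m\le n$. We have $d_m(v)\le d_n(v)$, with strict inequality for at most $2(n-m)$ vertices. Only $m$ vertices have $d_m(v)>0$. Therefore
$$\sum_{v:\,d_n(v)\le K}\Big|\frac{f(d_m(v))}m-\frac{f(d_n(v))}n\Big|
\le mF\Big(\frac1m-\frac1n\Big)+\frac{2(n-m)F}n=3F\Big(1-\frac mn\Big).$$
Divide by $\psi_m\ge f_*$ and average over the conditional law of $m_n$. ∎

We follow three families of proportions of vertices in $T_n$:

* $y_k(n)$, the proportion with degree greater than $k$, so that $y_0=1$;
* $x_k(n)=y_{k-1}(n)-y_k(n)$, the proportion with degree $k$;
* $z_t(n)$, the proportion with fringe $t$.

In a finite rooted tree $s$, give a vertex with $j$ children the weight $f(j+1)$. Let $q(s,t)$ be the total weight of the vertices at which adding a leaf turns $s$ into $t$, and put $q(s)=\sum_tq(s,t)$. The $q(s,t)$ are the jump rates of the family tree of the branching process. They vanish unless $|t|=|s|+1$.

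For bounded real sequences $h$ and $g$, say that **$h$ has drift $g$** if
$$n\,h(n)=\sum_{j<n}g(j)+o(n).$$
This relation is linear in $(h,g)$, and it is unaffected by adding to $g$ a sequence that tends to $0$. A constant sequence has itself as drift. We usually omit the index $n$.

**Lemma 3.** *Almost surely, for all $k\ge1$ and all finite rooted trees $t$,*
$$y_k\ \text{ has drift }\ \theta f(k)x_k, \tag{2}$$
$$z_t\ \text{ has drift }\ \mathbf 1_{t=\bullet}+\theta\Big(\sum_sz_s\,q(s,t)-q(t)z_t\Big). \tag{3}$$

*Proof.* The counts $ny_k(n)$ and $nz_t(n)$ have bounded increments. For $nz_t(n)$, this is because the fringes that change in one step are nested, and so have distinct sizes. By the martingale strong law, each count almost surely equals the sum of its conditional expected increments plus $o(n)$. There are countably many counts, so it suffices to compute each expected increment up to $o(1)$.

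For $n\ge2$, the count $ny_k(n)$ increases by one if the chosen parent has degree $k$ in $T_n$, and is otherwise unchanged. Lemma 2 gives (2).

For $n>|s|$, the fringes of shape $s$ in $T_n$ are disjoint and avoid the root. A vertex in one of them with $j$ children therefore has degree $j+1\le|s|$. By Lemma 2, the conditional expected number of fringes that change from $s$ to $t$ is $\theta_nz_s(n)q(s,t)+o(1)$. Add the finitely many transitions into $t$, subtract those out of $t$, and count the new vertex, whose fringe is $\bullet$. This gives (3). ∎

**Fix an outcome for which (1)–(3) hold.** The rest of the argument about $T_n$ is deterministic.

**Lemma 4.** *Let $h,u,\kappa$ be bounded sequences with $\kappa\ge0$, and suppose that $h$ has drift $u-\kappa h$. If $\liminf u\ge0$, then $\liminf h\ge0$. If $u\to0$, then $h\to0$.*

*Proof.* For the first claim we may replace $u$ by $\max(u,0)$. Then $g=u-\kappa h$ is nonnegative whenever $h$ is negative. Put $S_n=nh(n)$, $S_0=g(0)=0$, and $R_n=S_n-\sum_{j<n}g(j)=o(n)$.

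If $S_n<0$, let $\ell<n$ be the last index with $S_\ell\ge0$. Since $g(j)\ge0$ for $\ell<j<n$,
$$S_n=S_\ell+\sum_{\ell\le j<n}g(j)+R_n-R_\ell\ \ge\ -\sup|g|-2\max_{j\le n}|R_j| .$$
The right side is $o(n)$, which proves the first claim. For the second, apply the first to $h$ and to $-h$. ∎

## 3. The maximum principle

**Proposition 5.** $\psi_n\to\lambda$.

*Proof.* Let $b=\limsup\psi_n\in(0,\infty)$. Define the bounded sequences $w_0=b-1/\theta$ and
$$w_k=by_k-f(k)x_k=(b+f(k))\,y_k-f(k)\,y_{k-1}\qquad(k\ge1). \tag{4}$$

**Step 1: $\liminf_n w_k(n)\ge0$ for every $k$.** We have
$$y_k\ \text{ has drift }\ \theta\,(by_k-w_k)\qquad(k\ge0). \tag{5}$$
For $k\ge1$ this is (2). For $k=0$ it says that $1$ has drift $1$.

Now take the linear combination (4) of the relations (5). For $k\ge1$, it shows that $w_k$ has drift
$$\theta\big(bw_k-(b+f(k))w_k+f(k)w_{k-1}\big)=\theta f(k)\,(w_{k-1}-w_k). \tag{6}$$
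By (1), $\liminf w_0\ge0$. The claim follows by induction from Lemma 4, with $\kappa=\theta f(k)$ and $u=\kappa w_{k-1}$.

**Step 2: limit points.** By a diagonal argument, every subsequence has a further subsequence along which all the $y_k(n)$ converge. Denote limits along such a subsequence by bars. Step 1 gives $\bar w_k\ge0$ for $k\ge1$. By (4) and $\bar y_0=1$, it follows that
$$\bar y_k\ge a_k(b)\quad\text{for all }k\ge1, \tag{7}$$
with equality throughout if all these $\bar w_k$ vanish.

Since $T_n$ has $n-1$ edges, for $n\ge2$ we have
$$\sum_{k\ge1}y_k(n)=\sum_{k\ge1}(k-1)x_k(n)=1-2/n .$$
By Fatou's lemma, $\sigma:=\sum_{k\ge1}\bar y_k\le1$. In particular $\bar y_k\to0$, so $\bar y_k=\sum_{j>k}\bar x_j$ and $\sigma=\sum_{k\ge1}(k-1)\bar x_k$.

**Step 3: $b\le\lambda$.** Suppose instead that $\lambda<c<b$ for some $c$. Choose the subsequence in Step 2 so that also $\psi_n\to b$. In the identity
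$$\sum_{k\ge1}\big(c(k-1)-f(k)\big)x_k(n)=c(1-2/n)-\psi_n,$$
all but finitely many coefficients are nonnegative, by (F). Fatou's lemma gives
$$c\sigma-\sum_{k\ge1}f(k)\bar x_k\le c-b .$$
The series converges because $0\le f(k)\bar x_k\le b\bar y_k$. Substituting $f(k)\bar x_k=b\bar y_k-\bar w_k$, we obtain
$$\sum_{k\ge1}\bar w_k+(b-c)(1-\sigma)\le0 .$$
Every term on the left is nonnegative. So all the $\bar w_k$ vanish and $\sigma=1$. The equality case of (7) now gives $\rho(b)=1$. This contradicts $\rho(b)<\rho(\lambda)=1$.

**Step 4: conclusion.** By (7) and Step 3, every limit point satisfies $\bar y_k\ge a_k(\lambda)$ for all $k\ge1$. Since
$$\sum_{k\ge1}\bar y_k\le1=\sum_{k\ge1}a_k(\lambda),$$
equality holds for every $k$. Hence $y_k(n)\to a_k(\lambda)$ along the full sequence, and
$$f(k)x_k(n)\to f(k)\big(a_{k-1}(\lambda)-a_k(\lambda)\big)=\lambda a_k(\lambda).$$
Fatou's lemma applied to $\psi_n=\sum_kf(k)x_k(n)$ gives $\liminf\psi_n\ge\lambda\rho(\lambda)=\lambda$. Together with Step 3, this proves the proposition. ∎

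## 4. Proof of Theorem 1

**An equation for $\pi$.** Since $q(s)\le2C|s|$, the size of the branching process is dominated by a Yule process and does not explode. So $\pi$ is a probability measure on finite trees.

Let $\eta(t)$ be the probability that the family tree visits $t$ before time $\tau$. It visits each tree at most once, so competing exponential clocks give
$$\pi(t)=\eta(t)\frac{\lambda}{\lambda+q(t)},\qquad
\eta(t)=\mathbf 1_{t=\bullet}+\sum_s\eta(s)\frac{q(s,t)}{\lambda+q(s)} .$$
Eliminating $\eta$ yields
$$\pi(t)=\mathbf 1_{t=\bullet}+\frac1\lambda\Big(\sum_s\pi(s)q(s,t)-q(t)\pi(t)\Big). \tag{8}$$

**Fringes.** We show that $z_t\to\pi(t)$ by induction on $|t|$. By (3), the sequence $h=z_t-\pi(t)$ has drift $u-\theta q(t)h$, where
$$u=\mathbf 1_{t=\bullet}+\theta\Big(\sum_sz_s\,q(s,t)-q(t)\pi(t)\Big)-\pi(t).$$
The sum runs over the finitely many trees with $|t|-1$ vertices, and is empty when $t=\bullet$. Proposition 5 and (1) give $\theta_n\to1/\lambda$. So $u\to0$, by the induction hypothesis and (8). Lemma 4 gives $h\to0$.

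**Extended fringes.** To choose a vertex with $r$-fringe $(t_0,\dots,t_r)$, first choose its $r$-th ancestor and then descend one generation at a time. The proportion of such vertices in $T_n$ is therefore exactly
$$z_{t_r}(n)\prod_{j=1}^rQ(t_j,t_{j-1}),$$
which converges to $\pi_r(t_0,\dots,t_r)$.

It remains to check that no mass is lost. By the same count, the total mass of $\pi_r$ is the expected number of individuals of generation $r$ born before $\tau$ in the branching process. Consider the individual reached from the root by taking the $k_1$-th child, then its $k_2$-th child, and so on up to $k_r$. Its birth time $B$ is a sum of independent exponential variables, and
$$\mathbb P(B<\tau)=\mathbb E\,e^{-\lambda B}=a_{k_1}(\lambda)\cdots a_{k_r}(\lambda).$$
Summing over $k_1,\dots,k_r\ge1$ shows that $\pi_r$ has mass $\rho(\lambda)^r=1$.

On a countable set, pointwise convergence of probability measures to a probability measure implies convergence in total variation (Scheffé's lemma). This proves Theorem 1. ∎

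**Remark.** The existence of the limiting sin-tree need not be assumed. The empirical law of $r$-fringes is a marginal of the empirical law of $(r+1)$-fringes, apart from the vanishing proportion of vertices with a dummy value. Hence the laws $\pi_r$ are consistent, and they define a unique law on infinite sequences $(t_0,t_1,\dots)$. Consistency of $\pi_0$ and $\pi_1$ reads $\sum_s\pi(s)Q(s,t)=\pi(t)$, which says that $\pi$ is a fringe distribution in the sense of [1].
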